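# Optimal congruences for Frobenius eigenvalues in a skew-abelian Iwasawa tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asvin G. proved that the Frobenius polynomials of consecutive layers in certain $\mathbb Z_\ell^b$-towers of curves over a finite field satisfy a congruence modulo $\ell^n$. We determine the best possible modulus. It is $\ell^{nb-c}$ for an explicit constant $c$, and the congruence extends to varieties of any dimension and to non-abelian towers. We then prove that the factors attached to individual characters converge, in each cohomological degree, and we find the optimal rate, which is in general about $\ell^{n/2}$. For every odd $\ell$ we construct a tower over a curve of genus two whose limiting eigenvalues are transcendental over $\mathbb Q_\ell$.

**Notation.** The prime $\ell$ does not divide $q$. We put $\tilde\ell=\ell$ if $\ell$ is odd and $\tilde\ell=4$ if $\ell=2$. Curves are smooth, projective and geometrically connected, and a bar denotes base change to $\overline{\mathbb F}_q$. The valuation $\operatorname{ord}$ on $\mathbb C_\ell$ has $\operatorname{ord}\ell=1$ and is extended to vectors and power series by taking the infimum. For real $\rho$, congruence modulo $\ell^\rho$ means that the difference has valuation at least $\rho$. We fix primitive roots of unity $\zeta_{\ell^n}$ with $\zeta_{\ell^{n+1}}^\ell=\zeta_{\ell^n}$.

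## 1 Introduction

In an $\ell$-power tower of curves over a finite field, each layer contributes new eigenvalues of Frobenius. Asvin G. [A] discovered that the contributions of consecutive layers are $\ell$-adically related. We determine how close this relation is, first for a whole layer and then for one character at a time. The following tower illustrates both answers.

**Example 1.** Let $\ell=3$, and consider over $\mathbb F_7$ the curves
$$E:\ y^2=x^3+2,\qquad C:\ y^2=(u^2+3)^3+2,$$
with the map $(u,y)\mapsto(u^2+3,y)$. Let $C_n\to C$ be the pullback of $[3^n]:E\to E$. The new part of the Frobenius polynomial of $C_n$ has the form $h_n(x^{3^{n-1}})$. By [A], $h_{n+1}\equiv h_n^3\pmod{3^n}$. We shall see that this holds modulo $3^{2n}$.

The polynomial $h_n$ is a product of quadratics, one for each Frobenius orbit of characters of order $3^n$. Along any compatible sequence of characters, these quadratics $1+t_ny+7^{3^{n-1}}y^2$ converge. For suitable sequences, $\operatorname{ord}(t_{n+1}-t_n)=(n+1)/2$ for all odd $n\ge3$, and $\lim t_n$ is transcendental over $\mathbb Q_3$.

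### 1.1 Congruences for characteristic polynomials

Two kinds of towers $C_n\to C$ are studied in [A].

- In *Case A*, one pulls back $t\mapsto t^{\ell^n}$ along $f:C\to\mathbb P^1$, assuming total ramification over $0$ and $\infty$.
- In *Case B*, one pulls back $[\ell^n]$ along a map $f:C\to A$ to an abelian variety, assuming that the $C_n$ are geometrically connected.

The geometric Galois group is $T\cong\mathbb Z_\ell^b$, with $b=1$ or $b=2\dim A$. Frobenius acts on it by a matrix $Q$, assumed to be $\equiv1\pmod{\tilde\ell}$. Write
$$T/(Q-1)T\cong\bigoplus_{i=1}^b\mathbb Z/\ell^{a_i},\qquad a_1\le\dots\le a_b=n_0,\qquad k_n=\ell^{\max(0,\,n-n_0)}.$$
In Case B this group is the $\ell$-part of $A(\mathbb F_q)$. The quotient $Z(C_n,x)/Z(C_{n-1},x)$ has the form $h_n(x^{k_n})$. The main theorem of [A] (Theorem 6; we use the arXiv numbering) states that
$$h_{n+1}\equiv h_n^{\ell^{b-1}}\pmod{\ell^n}\qquad(n\ge n_0).$$
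For scalar $Q$, [A, Theorem 9] gives the modulus $\ell^{nb}$. Our first result gives the exact modulus for every $Q$.

**Theorem** (Theorem 2). *For $n\ge n_0$,*
$$h_{n+1}\equiv h_n^{\ell^{b-1}}\pmod{\ell^{e_n}},\qquad e_n=nb-\sum_{i=1}^b\max(0,\,n_0-1-a_i).$$
*In Case B, for every $A$ and $n$ there is a curve for which no higher power of $\ell$ works.*

In Case B the modulus is the order of $A(\mathbb F_{q^{k_{n+1}}})[\ell^n]$. The full statement covers all $n\ge1$, any variety in place of $C$, and any uniform pro-$\ell$ group in place of $T$. It also shows that the series $h_n^{1/\ell^{(n-n_0)(b-1)}}$ converge at the rate $\ell^n$. The existence of their limit is stated in [A], but for $b\ge2$ it requires more than a congruence modulo $\ell^n$.

The polynomial $h_n$ is built from factors $p_{n,v}$, indexed by primitive vectors $v\in\operatorname{Hom}(T,\mathbb Z_\ell)$. Here $p_{n,v}$ is the characteristic polynomial, on the eigenspace for the character $\zeta_{\ell^n}^{v}$, of the least power of Frobenius that preserves this eigenspace. These factors were shown to converge for scalar $Q$ in [A, Theorem 8]. The general case was left open [A, Remarks 6 and 9, Question 5]. Put
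$$a=\operatorname{ord}(Qv-v),\qquad w=\ell^{-a}(Qv-v),\qquad\gamma=\operatorname{ord}(w\wedge Qw)\in\{1,2,\dots,\infty\}.$$

**Theorem** (Theorem 3). *Let $n\ge a$, with $n>a$ if $\ell=2$, and put $m=n+1-a$. Then*
$$p_{n+1,v}\equiv p_{n,v}\pmod{\ell^{\min(m,\ (m+\gamma)/2)}}.$$
*In particular $p_{\infty,v}=\lim_np_{n,v}$ exists. In Case B, for every $A$, $v$ and $n$ there is a curve for which this exponent is exact.*

So the optimal rate is about $\ell^n$ when $v$ is an eigenvector of $Q$, and about $\ell^{n/2}$ otherwise. We also prove convergence on each compactly supported cohomology group, for any variety mapping to a semiabelian variety, with no assumption on the map or on $q$.

The slow rate leads to a transcendence result.

**Theorem** (Theorem 10). *For every odd $\ell$ there are a genus two curve in Case B and a nonempty open set of vectors $v$ such that $\operatorname{ord}(p_{n+1,v}-p_{n,v})=(n+1)/2+o(1)$ and both roots of $p_{\infty,v}$ are transcendental over $\mathbb Q_\ell$.*

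Our proofs count Frobenius orbits of points. This adapts the count of cyclic words in [A], from which we also take the passage between matrices and graphs. Orbit counting appears too in Kisilevsky's proof that class numbers converge $\ell$-adically [Kis]. See [Kio, UY, Yo] for related limits, and [SV] for a related norm operator on $K_1$ of Iwasawa algebras. The sums of roots of unity are evaluated by the classical method of stationary phase, for which see [DF]. To separate cohomological degrees we use the Mellin transform of [GL] and a theorem of Monsky [Mo]. The curves proving optimality come from Poonen's Bertini theorem [Po].

### 1.2 Some questions for future work

Two natural problems are not settled here.

**Question 1.** Theorem 10 concerns $p_{\infty,v}$. Can one prove that a root of $\lim h_n$ is transcendental for some tower in Case A (compare [A, Question 1])? That limit lies in $\mathbb Z_\ell[y]$, so our ramification argument does not apply.

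**Question 2.** The curve showing that $e_n$ is optimal in Case B depends on $n$. Does a single curve attain $e_n$ for all large $n$?

*Outline of the paper.* Section 2 states the geometric theorems and deduces them from congruences for abstract towers. These are proved in Section 3, which depends only on §2.1. Section 4 constructs the transcendental limits.

## 2 On the cohomology of a tower of varieties

### 2.1 Iwasawa towers

Let $H$ be a uniform pro-$\ell$ group of dimension $b\ge1$, for instance $\mathbb Z_\ell^b$, and put $H_n=H^{\ell^n}$. We use the following facts [DDMS, Chapter 4]. We have $[H,H_n]\subset H_{n+1}$. The set $H$ is canonically a free $\mathbb Z_\ell$-module of rank $b$, with $h^j=jh$ and $H_n=\ell^nH$. The additive and multiplicative cosets of $H_n$ agree, and continuous automorphisms of $H$ are linear. Fix such an automorphism $Q$.

**Definition 1.** View $H/H_n$ as an étale group scheme over $\mathbb F_q$ on whose points the Frobenius $\sigma$ acts by $Q$. A *tower* over a separated $\mathbb F_q$-scheme $X$ of finite type is a compatible system of right $H/H_n$-torsors $X_n\to X$.

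Any map from $X$ to a semiabelian variety $G$ gives a tower with $H=T_\ell G$, by pulling back $[\ell^n]$. This includes Case B. It includes Case A on taking $X=f^{-1}(\mathbb G_m)$, because the totally ramified points cancel from $Z(C_n)/Z(C_{n-1})$.

**Definition 2.** An *abstract tower* is a set $\tilde\Omega$ with a free right action of $H$ and a permutation $\sigma$ satisfying $\sigma(\tilde zh)=\sigma(\tilde z)Q(h)$. We require the $\sigma$-orbits on $\Omega=\tilde\Omega/H$ to be finite, with finitely many of each length. These orbits are called *closed points*, and their lengths are called *degrees*.

A tower gives the abstract tower $\varprojlim X_n(\overline{\mathbb F}_q)$.

Let $\Omega(m)$ be the fixed set of $\sigma^m$ in $\Omega$. For $\tilde z$ above $z\in\Omega(m)$, define $c_m=c_m(\tilde z)\in H$ by $\sigma^m\tilde z=\tilde zc_m$. Then
$$c_m(\tilde zh)=h^{-1}c_mQ^m(h),\qquad c_m(\sigma\tilde z)=Q(c_m),\qquad c_{jm}=c_mQ^m(c_m)\cdots Q^{(j-1)m}(c_m).\tag{1}$$
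Let $\nu_n(z,m)$ be the number of fixed points of $\sigma^m$ in $\tilde\Omega/H_n$ above $z$. Put
$$Z_n(x)=\exp\sum_{m\ge1}\frac{x^m}m\sum_{z\in\Omega(m)}\nu_n(z,m),\qquad g_n=Z_n/Z_{n-1}\in1+x\mathbb Z[[x]].$$
For a tower of varieties, $Z_n$ is the zeta function of $X_n$.

When $H$ is abelian we write it additively and call it $T$. Let $V=\operatorname{Hom}(T,\mathbb Z_\ell)$, with $(Qv)(t)=v(Qt)$. For $v\in V$, let $\chi_{n,v}(t)=\zeta_{\ell^n}^{v(t)}$, and let $k=k_n(v)$ be the length of the $Q$-orbit of $v$ modulo $\ell^n$. Define
$$L_{n,v}(y)=\exp\sum_{d\ge1}\frac{y^d}d\sum_{z\in\Omega(dk)}\chi_{n,v}(c_{dk}(\tilde z)).$$
By (1), this is independent of the lifts $\tilde z$ and is unchanged when $v$ is replaced by $Qv$. It is an Euler product over the orbits of $\sigma^k$, so its coefficients lie in $\mathbb Z[\zeta_{\ell^n}]$. The map $h\mapsto Q^mh+c$ on $T/\ell^nT$ has $\sum_{\chi\circ Q^m=\chi}\chi(c)$ fixed points. Hence
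$$g_n(x)=\prod_vL_{n,v}(x^{k_n(v)}),\tag{2}$$
where $v$ runs over the $Q$-orbits of primitive vectors modulo $\ell^n$.

For a tower of varieties, $\chi_{n,v}$ defines a rank one lisse sheaf $\mathcal L_{n,v}$ on $X\otimes\mathbb F_{q^k}$, normalized to have Frobenius traces $\chi_{n,v}(c_{dk})$. Its cohomology is an eigenspace of $T$ in the cohomology of $\overline X_n$. With $\mathrm{Fr}$ the geometric Frobenius, put
$$p^i_{n,v}(y)=\det\big(1-y\,\mathrm{Fr}^k\mid H^i_c(\overline X,\mathcal L_{n,v})\big).$$
The trace formula gives $L_{n,v}=\prod_i(p^i_{n,v})^{(-1)^{i+1}}$. In Cases A and B, with $v$ primitive and $n\ge1$, only $i=1$ contributes, and $L_{n,v}$ is the polynomial $p_{n,v}$ of the introduction.

**Lemma 1.** *Let $R\equiv1\pmod{\tilde\ell}$ be a square matrix over $\mathbb Z_\ell$, and let $j\ge1$. Then $1+R+\dots+R^{j-1}=jU_j(R)$, where $U_j(R)\in\mathbb Q[R]$ is a matrix $\equiv1\pmod\ell$. In particular $R^j-1=jU_j(R)(R-1)$.*

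*Proof.* We have $U_j(R)=\sum_{i\ge1}\frac1i\binom{j-1}{i-1}(R-1)^{i-1}$, and $\ell$ divides $\tilde\ell^{\,i-1}/i$ for $i\ge2$. ∎

Suppose now that $Q\equiv1\pmod{\tilde\ell}$. Let $\ell^{a_1},\dots,\ell^{a_b}$ be the elementary divisors of $Q-1$, with $a_1\le\dots\le a_b=n_0\le\infty$, and put $k_n=\ell^{\max(0,n-n_0)}$. By Lemma 1, the number of fixed points of $Q^m$ on $H/H_n$ is
$$D_n(m)=\ell^{\sum_i\min(n,\ a_i+\operatorname{ord}m)}.$$
Thus $D_n(m)\ne D_{n-1}(m)$ exactly when $k_n\mid m$. For $n\ge1$ define $e_n$ by $\ell^{e_n}=D_n(k_{n+1})$. For $n\ge n_0$,
$$e_n=nb-\sum_i\max(0,n_0-1-a_i)\ \ge\ n+(b-1)(n+1-n_0).\tag{3}$$

In the abelian case, let $v\in V$ satisfy $Qv\ne v$. Write
$$Qv-v=\ell^aw,\qquad Qw=\kappa w+\ell^\gamma w',\tag{4}$$
where $w,w'$ are independent modulo $\ell$. If $w$ is an eigenvector, we omit the last term and put $\gamma=\infty$. Then $\gamma=\operatorname{ord}(w\wedge Qw)$, and $\kappa\equiv1$ and $\ell^\gamma\equiv0$ modulo $\tilde\ell$. For $N\ge a$, Lemma 1 gives $k_N(v)=\ell^{N-a}$, and we put
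$$\rho_N(v)=\min\Big(N-a,\ \frac{N-a+\gamma}2\Big).$$

### 2.2 On the Frobenius eigenvalues in a tower

**Theorem 2.** *Consider any tower with $Q\equiv1\pmod{\tilde\ell}$, and let $n\ge1$.*

1. *We have $g_n(x)=h_n(x^{k_n})$ for some $h_n\in1+y\mathbb Z[[y]]$.*
2. *We have $g_{n+1}(x)\equiv g_n(x^\ell)^{\ell^{b-1}}\pmod{\ell^{e_n}}$. For $n\ge n_0$ this says $h_{n+1}\equiv h_n^{\ell^{b-1}}\pmod{\ell^{e_n}}$.*
3. *For $n\ge n_0$, the series $h_n^*=\exp(\ell^{-(n-n_0)(b-1)}\log h_n)$ lies in $\mathbb Z[[y]]$, and $h^*_{n+1}\equiv h^*_n\pmod{\ell^n}$.*
4. *For every $H$, $Q$ and $n$ there is a tower for which the congruence in part 2 fails modulo $\ell^{e_n+1}$. If $(H,Q)$ comes from an abelian variety $A$, this tower can be taken in Case B.*

**Theorem 3.** *Consider any tower with abelian group $T$. Let $v\in V$ be primitive with infinite $Q$-orbit. In parts 1–3 assume $Q\equiv1\pmod{\tilde\ell}$ and $n\ge a$, with $n>a$ if $\ell=2$.*

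1. *We have $L_{n+1,v}\equiv L_{n,v}\pmod{\ell^{\rho_{n+1}(v)}}$.*
2. *For every abelian variety $A$ and every such $v$ and $n$, some curve in Case B has $\operatorname{ord}(p_{n+1,v}-p_{n,v})=\rho_{n+1}(v)$.*
3. *For each $i$ and all large $n$, the degree of $p^i_{n,v}$ is independent of $n$, and $p^i_{n+1,v}\equiv p^i_{n,v}\pmod{\ell^{\rho_{n+1}(v)}}$.*
4. *For arbitrary $Q$, the $p^i_{n,v}$ converge to a polynomial, and $\operatorname{ord}(p^i_{n+1,v}-p^i_{n,v})\ge n/2-O(1)$.*

For a semiabelian variety no eigenvalue of $Q$ is a root of unity, so every primitive $v$ has infinite orbit.

The curves needed for optimality are supplied by the following lemma.

**Lemma 4.** *Let $A\neq0$ be an abelian variety over $\mathbb F_q$, let $k\ge1$, and let $t\in T_\ell A$. There is a curve $C\to A$, with all $C_n$ geometrically connected, that has exactly one closed point of degree $k$. Moreover $c_k(\tilde z)=t$ for some $\tilde z$ above this point.*

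*Proof.* The element $(Q^k-1)^{-1}t$ of $T_\ell A\otimes\mathbb Q$ is a sequence of torsion points $(P_n)_{n\ge0}$ with $\ell P_{n+1}=P_n$. We have $P_0\in A(\mathbb F_{q^k})$, and this lift of $P_0$ has $c_k=t$. Pairing $P_0$ with a point of $\mathbb P^1$ of degree exactly $k$ gives a closed point $z$ of degree $k$ on $A\times\mathbb P^1$.

By [Po, Theorem 1.2], a smooth projective variety over $\mathbb F_q$ has hypersurface sections that are smooth away from a given finite subscheme and have a prescribed equation on that subscheme. So there is a smooth section through $z$ that avoids the other closed points of degree $k$. Repeat until the dimension is one, and call the result $C$.

The cover $C_n$ is the inverse image of $C$ under the finite étale map $[\ell^n]\times1$. It is therefore cut out of $A\times\mathbb P^1$ by successive smooth ample divisors, and is geometrically connected by [Ha, III.7.9]. ∎

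*Proof of Theorem 2.* Parts 1 and 2 are contained in Theorem 5 below. For $n\ge n_0$, the product formula of that theorem gives
$$h_{n+1}^*/h_n^*=\prod_zB\big(y^{\deg z/k_{n+1}}\big)^{\delta_n(z)/\ell^{1+(b-1)(n+1-n_0)}}.$$
By (3), the exponents are integers divisible by $\ell^{n-1}$. Since $B\equiv1\pmod\ell$ and $h^*_{n_0}=h_{n_0}$, part 3 follows.

For part 4, put $k=k_{n+1}$ and take $t$ as in the last assertion of Theorem 5. Choose a tower having exactly one closed point of degree $k$, with $c_k=t$ at that point. In general one can take $X=\operatorname{Spec}\mathbb F_{q^k}$, and in Case B one uses Lemma 4. Since $B(x)=1+\ell x+\cdots$, the product in Theorem 5 is $1-\ell^{e_n}x^k+\cdots$. ∎

*Proof of Theorem 3.* **Parts 1 and 2.** Part 1 is contained in Theorem 6. By Proposition 7 there is a $t$ with $\operatorname{ord}S_{n+1}(t)=\rho_{n+1}(v)$. Apply Lemma 4 to this $t$ and $k=k_{n+1}(v)$. By Theorem 6, the coefficient of $y$ in $p_{n+1,v}-p_{n,v}$ is then $S_{n+1}(t)$. This proves part 2.

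For the other two parts, let $W\subset V$ be the saturation of $\mathbb Z_\ell[Q]v$. Passing to the quotient tower with group $\operatorname{Hom}(W,\mathbb Z_\ell)$ changes neither $p^i_{n,v}$ nor $\rho_n(v)$. So we may assume that the $Q^jv$ span $V\otimes\mathbb Q$.

**Part 3.** Let $\Lambda=\mathbb Z_\ell[[T]]$. The tower defines a lisse sheaf $\mathcal L$ of free rank one $\Lambda$-modules on $\overline X$. The complex $R\Gamma_c(\overline X,\mathcal L)$ is perfect, and its formation commutes with derived extension of scalars ([De, §4]; see [GL, Appendix A] for the passage to $\Lambda$).

Its cohomology modules $M^j$ are finitely generated. Frobenius acts on them bijectively, and semilinearly for $Q$ or $Q^{-1}$ according to conventions. This choice does not matter, since $a$ and $\gamma$ are the same for $Q$ and $Q^{-1}$.

The locus $\Sigma\subset\operatorname{Spec}\Lambda$ where some $M^j$ is not locally free is a proper, closed, $Q$-stable subset. We claim that $\mathfrak p_n=\ker\chi_{n,v}$ lies outside $\Sigma$ for all large $n$.

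Monsky's theorem [Mo, Theorem 2.6] says that the finite order characters annihilating a given nonzero element of $\Lambda$ form a finite union of proper $\mathbb Z_\ell$-flats. In particular, there are nonzero $t_1,\dots,t_s\in T$ such that every finite order character in $\Sigma$ is trivial on one of them. If $\mathfrak p_n\in\Sigma$, then $Q$-stability shows that $\ell^n$ divides $v(Q^jt_1)\cdots v(Q^jt_s)$ for every $j\ge0$. If this happens for infinitely many $n$, the product is zero for every $j$.

Then for some $t\in\{t_1,\dots,t_s\}$ the function $j\mapsto v(\exp(j\log Q)t)$ has infinitely many zeros. It is a power series converging on $\mathbb Z_\ell$, so it vanishes identically by Strassmann's theorem. As the $Q^jv$ span, $t=0$. This contradiction proves the claim.

For $\mathfrak p_n\notin\Sigma$, base change gives an isomorphism
$$M^i\otimes_{\Lambda,\chi_{n,v}}\overline{\mathbb Q}_\ell\cong H^i_c(\overline X,\mathcal L_{n,v})$$
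compatible with $\mathrm{Fr}^{k_n(v)}$. So $p^i_{n,v}$ has degree $\operatorname{rank}M^i$.

Since $\Lambda$ is regular local, $M^i$ has a finite resolution by finite free modules. Frobenius lifts to a semilinear endomorphism of the resolution, given by matrices $F_j$. The resolution remains exact after specializing at $\mathfrak p_n$, because $M^i$ is free there. Hence, in the notation of Corollary 9,
$$p^i_{n,v}=\prod_jp_{n,v}(F_j)^{(-1)^j}.$$
Each factor has integral coefficients and constant term $1$, so that corollary gives the congruence.

**Part 4.** Choose $c$ with $\ell^cV\subset\mathbb Z_\ell[Q]v$, and put $e=k_{c+2}(v)$. Then $Q^e\equiv1\pmod{\ell^2}$, and $e\mid k_n(v)$ for $n\ge c+2$. For these $n$, replacing $\mathbb F_q$ by $\mathbb F_{q^e}$ does not change $p^i_{n,v}$. Now apply part 3. ∎

**Remark 1.** In Case A we have $e_n=n$, and this is also optimal for curves. Suppose that $\ell$ is odd, $\operatorname{ord}(q-1)=1$, and $r=\deg p_{n,v}$ is prime to $\ell$. Then $h_n$ has degree $r(\ell-1)$ and leading coefficient $q^{r\ell^{n-1}(\ell-1)/2}$. Consecutive leading coefficients differ by a number of valuation exactly $n$.

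## 3 On the convergence of the invariants of an abstract tower

In this section $Q\equiv1\pmod{\tilde\ell}$, except in Corollary 8.

### 3.1 The two congruences

For a closed point $z$ put $\delta_n(z)=\nu_{n+1}(z,\deg z)-\nu_n(z,\deg z)$. Also put
$$B(x)=\frac{1-x^\ell}{(1-x)^\ell}=\exp\Big(\ell\sum_{\ell\nmid j}\frac{x^j}j\Big)\in1+\ell x\mathbb Z[[x]].$$

**Theorem 5.** *For any abstract tower and any $n\ge1$, the series $g_n$ is a power series in $x^{k_n}$, and*
$$\frac{g_{n+1}(x)}{g_n(x^\ell)^{\ell^{b-1}}}=\prod_zB(x^{\deg z})^{\delta_n(z)/\ell},$$
*where $z$ runs over the closed points. The integer $\delta_n(z)$ is divisible by $\ell^{e_n}$, and it is zero unless $k_{n+1}\mid\deg z$. In particular the product is $\equiv1\pmod{\ell^{e_n}}$.*

*There is a $t\in H$, depending only on $H$, $Q$ and $n$, such that $\delta_n(z)=-\ell^{e_n}$ whenever $\deg z=k_{n+1}$ and $c_{\deg z}(\tilde z)=t$.*

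In the abelian case, fix $v$ with $Qv\ne v$ and use the notation (4). For $t\in T$ put
$$S_N(t)=\sum_{0\le j<k_N(v)}\zeta_{\ell^N}^{\,v(Q^jt)}.$$

**Theorem 6.** *Let $n\ge a$, with $n>a$ if $\ell=2$. For any abstract tower with group $T$,*
$$L_{n+1,v}\equiv L_{n,v}\pmod{\ell^{\rho_{n+1}(v)}}.$$
*The coefficient of $y$ in $L_{n+1,v}-L_{n,v}$ is $\sum_zS_{n+1}(c_{\deg z}(\tilde z))$, summed over the closed points of degree $k_{n+1}(v)$.*

### 3.2 Sums of roots of unity along an orbit

**Proposition 7.** *Let $N=a+m$ with $m\ge0$.*

1. *We have $\min_{t\in T}\operatorname{ord}S_N(t)=\rho_N(v)$.*
2. *Suppose that $\ell$ is odd, $\gamma=1$ and $m\ge1$. If $\ell\nmid w(t)$, then $S_N(t)=0$. If $\ell\mid w(t)$ and $\ell\nmid w'(t)$, then*
$$S_N(t)=G_N\Big(\frac{w'(t)}\ell\Big)^{m-1}\zeta_{\ell^N}^{\,\theta},\qquad\theta\equiv v(t)\pmod\ell,$$
*where $G_N$ is independent of $t$ and $\operatorname{ord}G_N=(m+1)/2$.*

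*Proof.* **First suppose $m\le\gamma+1$.** By (4), $Q^iw\equiv\kappa^iw+i\ell^\gamma w'\pmod{\ell^{\gamma+1}}$. Put $[j]=1+\kappa+\dots+\kappa^{j-1}$. Summing over $i<j$ gives
$$Q^jv\equiv v+\ell^a\Big([j]w+\tbinom j2\ell^\gamma w'\Big)\pmod{\ell^N}.$$
By Lemma 1, $j\mapsto[j]$ permutes $\mathbb Z/\ell^m$. Also $[j]\equiv j\pmod{\tilde\ell}$, so $\binom{[j]}2\equiv\binom j2\pmod\ell$. Therefore
$$S_N(t)=\zeta_{\ell^N}^{v(t)}\,S',\qquad S'=\sum_{u\bmod\ell^m}\zeta_{\ell^m}^{\,uw(t)+\binom u2\ell^\gamma w'(t)}.$$
There are three cases.

(i) Let $m\le\gamma$ or $\ell\mid w'(t)$. Then $S'=\ell^m$ if $\ell^m\mid w(t)$, and $S'=0$ otherwise.

(ii) Let $m=\gamma+1$, $\ell\nmid w'(t)$, and $\ell$ odd. The quadratic term has period $\ell$ in $u$, so $S'=0$ unless $\ell^\gamma\mid w(t)$. In that case, completing the square shows that $S'$ is an $\ell$-th root of unity times
$$\ell^\gamma\Big(\frac{2w'(t)}\ell\Big)\sum_{u\bmod\ell}\zeta_\ell^{u^2}.$$
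This has valuation $m-\frac12$.

(iii) Let $m=\gamma+1$, $\ell\nmid w'(t)$, and $\ell=2$. The quadratic term has period $4$. Put $\omega=\zeta_{2^m}^{w(t)}$. Then $S'=0$ unless $\omega^4=1$, in which case $S'=2^{m-2}(1+\omega)(1-\omega^2)$. So $S'\neq0$ exactly when $w(t)\equiv2^{\gamma-1}\pmod{2^\gamma}$, and then it has valuation $m-\frac12$.

This proves the proposition for $m\le\gamma+1$. We record one consequence. If $m\in\{\gamma,\gamma+1\}$ and $\ell\nmid w'(t)$, then $S_N(t)$ is nonzero exactly when $w(t)$ lies in a certain class $\epsilon\in\mathbb Z/\ell^\gamma$ with $\ell\epsilon=0$. In that case it has valuation $(m+\gamma)/2$.

**Next suppose $m>\gamma+1$.** Put $s=\lfloor(m-\gamma)/2\rfloor$. We mark with a star the objects attached to $Q_*=Q^{\ell^s}$, with the same $v$ and $N$.

Lemma 1 gives $a_*=a+s$, $m_*=m-s$, and $w_*=U_{\ell^s}(Q)w\equiv w\pmod\ell$. Applied to $Q/\kappa$, it also gives
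$$(Q^j-\kappa^j)w_*=j\ell^\gamma u_j,\qquad u_j\equiv w'\pmod\ell\qquad(j\ge1).\tag{5}$$
Taking $j=\ell^s$ shows that $\gamma_*=\gamma+s$, and that we may take $w'_*\equiv w'\pmod\ell$. Thus $m_*-\gamma_*\in\{0,1\}$ and $m_*+\gamma_*=m+\gamma$. Now
$$S_N(t)=\sum_{0\le j<\ell^s}S_{N,*}(Q^jt).\tag{6}$$
By the first step, every term has valuation at least $(m+\gamma)/2$.

Suppose $\ell\nmid w'(t)$. By (5), the $\ell^s$ numbers $\kappa^{-j}w_*(Q^jt)$ are congruent modulo $\ell^\gamma$ and pairwise incongruent modulo $\ell^{\gamma+s}$. The $j$-th term of (6) is nonzero exactly when the $j$-th number lies in the class $\epsilon_*$, because $\kappa\epsilon_*=\epsilon_*$. So if $w_*(t)\equiv\epsilon_*\pmod{\ell^\gamma}$, exactly one term is nonzero, and $\operatorname{ord}S_N(t)=(m+\gamma)/2$. Such $t$ exist because $w_*$ and $w'$ are independent modulo $\ell$. This proves part 1.

In part 2 we have $\epsilon_*=0$. If $\ell\nmid w(t)$, all terms of (6) vanish by (i) and (ii). If $\ell\mid w(t)$ and $\ell\nmid w'(t)$, the single nonzero term is given by (i) when $m$ is odd and by (ii) when $m$ is even. It has the stated form because $Q^jt\equiv t\pmod\ell$. ∎

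The next statement answers [A, Question 5].

**Corollary 8.** *Let $Q\in\mathrm{GL}_b(\mathbb Z_\ell)$ be arbitrary, and let $v$ have infinite orbit. Then $\operatorname{ord}S_N(t)\ge N/2-O(1)$, uniformly in $t$. If no eigenvalue of $Q$ is a root of unity, the bound is also uniform over primitive $v$.*

*Proof.* Choose $e$ with $Q^e\equiv1\pmod{\tilde\ell}$, and split the orbit of $v$ into orbits of $Q^e$. By Proposition 7, each partial sum has valuation at least $\frac12(N-\operatorname{ord}(Q^ev-v))$. If $Q^e-1$ is injective, then $\operatorname{ord}(Q^ev-v)$ is bounded on primitive vectors. ∎

For a finite orbit, $S_N(0)$ is eventually a nonzero constant, so the hypothesis on $v$ is necessary.

### 3.3 A proof of the main congruences

*Proof of Theorem 5.* Let $z\in\Omega(m)$. We first show that, for $n\ge0$,
$$\nu_{n+1}(z,\ell m)=\ell^b\nu_n(z,m),\qquad\nu_n(z,jm)=\nu_n(z,m)\quad(\ell\nmid j).\tag{7}$$

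Take any lift $\tilde z$ and put $c=c_m(\tilde z)$. If $c=1$, then all $c_{jm}=1$. Otherwise $c\in H_i\setminus H_{i+1}$ for some $i$. Then $Q^m(c)=cu$ with $u\in H_{i+1}$, and $u\in H_{i+2}$ if $\ell=2$. Modulo $H_{i+2}$, the element $u$ is central, fixed by $Q$, and killed by $\ell$. So (1) gives
$$c_{\ell m}\equiv c^\ell u^{\ell(\ell-1)/2}\equiv c^\ell\pmod{H_{i+2}},\qquad c_{jm}\equiv c^j\pmod{H_{i+1}}.$$
Hence, for $\ell\nmid j$, the conditions $c_m\in H_n$, $c_{jm}\in H_n$ and $c_{\ell m}\in H_{n+1}$ are equivalent. The point $\tilde zH_n$ is fixed by $\sigma^m$ exactly when $c_m\in H_n$, and $[H_n:H_{n+1}]=\ell^b$. This proves (7).

Grouping by closed points gives
$$\log Z_n(x)=\sum_z\sum_{j\ge1}\frac{x^{j\deg z}}j\,\nu_n(z,j\deg z).$$
Let $n\ge1$. By (7), the terms with $\ell\mid j$ sum to $\ell^{b-1}\log Z_{n-1}(x^\ell)$, and the remaining terms give
$$\frac{Z_n(x)}{Z_{n-1}(x^\ell)^{\ell^{b-1}}}=\prod_zB(x^{\deg z})^{\nu_n(z,\deg z)/\ell}.$$
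Dividing this identity for $n+1$ by the identity for $n$ proves the product formula.

It remains to compute $\nu_n$. Let $I_n(m)$ be the image of the map $h\mapsto hQ^m(h)^{-1}$ on $H/H_n$. Its fibres are the cosets of the fixed subgroup of $Q^m$, so $|I_n(m)|=\ell^{nb}/D_n(m)$. By (1),
$$\nu_n(z,m)=\begin{cases}D_n(m)&\text{if }c_m(\tilde z)H_n\in I_n(m),\\0&\text{otherwise.}\end{cases}$$
The set $I_n(m)$ maps onto $I_{n-1}(m)$. Comparing sizes, it is the full inverse image of $I_{n-1}(m)$ exactly when $D_n(m)=D_{n-1}(m)$, that is, when $k_n\nmid m$.

Consequently $\nu_n(z,m)=\nu_{n-1}(z,m)$ if $k_n\nmid m$. So $g_n$ is a series in $x^{k_n}$, and $\delta_n(z)=0$ unless $k_{n+1}\mid\deg z$. If $k_{n+1}\mid m$, then $\ell^{e_n}$ divides both $D_n(m)$ and $D_{n+1}(m)$. Hence $\ell^{e_n}\mid\delta_n(z)$. The congruence follows because $B^{\ell^{e-1}}\equiv1\pmod{\ell^e}$ for $e\ge1$.

Finally, for $m=k_{n+1}$ there is a $t\in H$ that maps into $I_n(m)$ but not into $I_{n+1}(m)$. For this $t$ we get $\delta_n(z)=-\ell^{e_n}$. ∎

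*Proof of Theorem 6.* Put $k=k_n(v)$, so that $k_{n+1}(v)=\ell k$. Fix $d\ge1$, and put $D=dk$ and $h=(\ell-1)D/2$. The number $h$ is an integer by the hypothesis on $n$. We claim that
$$\sum_{0\le i<\ell}Q^{iD}v\equiv\ell Q^hv\pmod{\ell^{n+1}}.\tag{8}$$
For odd $\ell$, write $Q^Dv=v+\ell^nu$. Then $Q^{iD}v\equiv v+i\ell^nu\pmod{\ell^{n+1}}$, and both sides of (8) are congruent to $\ell v$. For $\ell=2$, the difference of the two sides is $(Q^{D/2}-1)^2v$, which is divisible by $4\cdot2^{n-1}$.

For $z\in\Omega(D)$, equations (1) and (8) give
$$\chi_{n+1,v}(c_{\ell D}(\tilde z))=\chi_{n,v}(c_D(\sigma^h\tilde z)).$$
Since $\sigma^h$ permutes $\Omega(D)$, the coefficient of $y^d$ in $\log(L_{n+1,v}/L_{n,v})$ is
$$\frac1d\sum_{z\in\Omega(\ell D)\setminus\Omega(D)}\chi_{n+1,v}(c_{\ell D}(\tilde z)).$$

An orbit in this sum has a length $e$ that divides $\ell D$ but not $D$. Hence $\operatorname{ord}e=\operatorname{ord}(\ell D)$, and in particular $\ell k\mid e$. By (1), the orbit contributes
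$$\frac e{\ell D}\,S_{n+1}(c_{\ell D}(\tilde z)),$$
and $e/(\ell D)$ is an $\ell$-adic unit. For $d=1$ this proves the formula for the coefficient of $y$.

By Proposition 7, $\log(L_{n+1,v}/L_{n,v})\equiv0\pmod{\ell^\rho}$, where $\rho=\rho_{n+1}(v)\ge1$. Since $j\rho-\operatorname{ord}(j!)\ge\rho$ for all $j\ge1$, exponentiating proves the congruence. ∎

We now deduce the matrix form of the two theorems, which strengthens [A, Theorems 8 and 9]. Let $F$ be any square matrix over $\Lambda=\mathbb Z_\ell[[T]]$, and put
$$p_{n,v}(F)(y)=\det\Big(1-y\,\chi_{n,v}\big(F\,Q(F)\cdots Q^{k_n(v)-1}(F)\big)\Big).$$
The order of multiplication used in [A] is obtained by transposing $F$.

**Corollary 9.** *The polynomials $p_{n,v}(F)$ satisfy the congruence of Theorem 6. Their products $\prod_vp_{n,v}(F)(x^{k_n(v)})$, taken as in (2), satisfy the congruence of Theorem 2(2).*

*Proof.* Each congruence depends only on the image of $F$ over $(\mathbb Z/\ell^N)[T/\ell^{n+1}T]$ for some $N$. So we may assume that every entry of $F$ is a finite sum of elements of $T$. Form the directed graph with one edge from $i$ to $j$ for each summand of $F_{ij}$. Label each edge $\varepsilon$ by its summand $\tau(\varepsilon)\in T$.

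Let $\Omega$ be the set of periodic walks $z=(z_i)_{i\in\mathbb Z}$, with $(\sigma z)_i=z_{i-1}$. Define an abstract tower on $\Omega\times T$ by
$$\sigma(z,t)=(\sigma z,\ Qt+\tau(z_{-1})).$$
For $z\in\Omega(m)$ we have $c_m(z,0)=\sum_{0\le i<m}Q^i\tau(z_i)$. Therefore
$$\operatorname{tr}\big(F\,Q(F)\cdots Q^{m-1}(F)\big)=\sum_{z\in\Omega(m)}[c_m(z,0)].$$
It follows that $p_{n,v}(F)=L_{n,v}^{-1}$. Now apply Theorems 5 and 6 and formula (2). ∎

## 4 Explicit examples

In this section $\ell$ and $q$ are odd. Let $E:y^2=\varphi(x)$ be an elliptic curve over $\mathbb F_q$, with $\varphi$ a monic cubic. Assume that Frobenius acts on $T=T_\ell E$ by
$$Q=1+\ell Y,\qquad\text{with }Y\text{ invertible and not scalar modulo }\ell.\tag{9}$$
Then $q=\det Q\equiv1\pmod\ell$. Call $v$ *regular* if $v$ and $Yv$ are independent modulo $\ell$. For such $v$ we have $a=\gamma=1$, $w=Yv$ and $k_n(v)=\ell^{n-1}$. Condition (9) and regularity are unaffected by extensions of $\mathbb F_q$ of degree prime to $\ell$.

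For $\xi\in\mathbb F_q$ with $\varphi(\xi)\ne0$, consider the genus two curve
$$C^\xi:\ y^2=\varphi(u^2+\xi),\qquad f(u,y)=(u^2+\xi,y).$$
The map $f:C^\xi\to E$ is a double cover branched at two points, so we are in Case B. Let $t_n$ be the coefficient of $y$ in $p_{n,v}$.

**Theorem 10.** *Consider either of the following situations.*

(a) *The curve is that of Example 1, and $v$ is a primitive vector whose reduction modulo $3$ kills the point $(3,1)$ or $(6,1)$ of $E[3]$.*

(b) *We have $\ell\ge5$, the curve $E$ satisfies (9), and $e$ is large and prime to $\ell$. The curve is $C^\xi$ over $\mathbb F_{q^e}$ for a suitable $\xi\in\mathbb F_{q^e}$, and $v$ is any regular vector.*

*Then for all $n\ge2$,*
$$\operatorname{ord}(p_{n+1,v}-p_{n,v})=\operatorname{ord}(t_{n+1}-t_n)=\begin{cases}\dfrac{n+1}2&n\text{ odd},\\[2mm]\dfrac{n+1}2+\dfrac1{2\ell^n}&n\text{ even},\end{cases}\tag{10}$$
*and both roots of $p_{\infty,v}$ are transcendental over $\mathbb Q_\ell$.*

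Curves satisfying (9) exist for every odd $\ell$. Choose a Gaussian prime $\varpi$ of degree one with $\varpi\equiv1\pmod4$ and $\varpi\equiv1+\ell i\pmod{\ell^2}$. The reduction of $y^2=x^3-x$ at $\varpi$ has Frobenius $\varpi$, so $Y\equiv i\pmod\ell$.

We first compute the degree and leading coefficient of $p_{n,v}$. Write $f_*\mathbb Z_\ell=\mathbb Z_\ell\oplus\mathcal F$.

**Lemma 11.** *Let $\chi$ be a finite order character of $T$ fixed by $Q^k$. The $L$-function of $\mathcal F\otimes\mathcal L_\chi$ over $\mathbb F_{q^k}$ is a quadratic polynomial with leading coefficient $q^k$.*

*Proof.* The sheaf has generic rank one and is tamely ramified at exactly two points. So its cohomology is concentrated in degree one, has dimension two, and is pure of weight one. The automorphism $-1$ of $E$ preserves $\mathcal F$ and inverts $\chi$. Hence the $L$-function has real coefficients, and its leading coefficient is $\pm q^k$.

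By the Euler product, it is congruent modulo the prime above $\ell$ to the $L$-function of $\mathcal F$. The latter is $Z(C^\xi)/Z(E)$, which has leading coefficient $q^k$. Since $\ell$ is odd, the sign is $+$. ∎

For $\chi\ne1$ the sheaf $\mathcal L_\chi$ on $\overline E$ has no cohomology. Therefore
$$p_{n,v}=1+t_ny+q^{\ell^{n-1}}y^2,\qquad p_{\infty,v}=1+t_\infty y+y^2.\tag{11}$$

Put $\Delta=T/\ell T$. The classes $c_k$ define the Kummer homomorphism $c_k:E(\mathbb F_{q^k})\to\Delta$, which is surjective by the proof of Lemma 4. Let $\eta$ be the quadratic character of $\mathbb F_{q^k}$, and put
$$s_k=\sum_{P\in E(\mathbb F_{q^k})}\eta(x(P)-\xi)\,[c_k(P)]\in\mathbb Z[\Delta].$$
The origin is given weight $1$ in this sum. The next result reduces Theorem 10 to a condition on $s_1$.

**Proposition 12.** *Let $v$ be regular, and let $\Delta_v\subset\Delta$ be the kernel of $w=Yv$ modulo $\ell$. Suppose that $s_1^3\equiv0\pmod\ell$ and $s_1^\ell\equiv0\pmod{\ell^2}$. Suppose also that the coefficients of $s_1$ on $\Delta_v\setminus\{0\}$ are all congruent to one unit modulo $\ell$. Then the conclusions of Theorem 10 hold.*

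*Proof.* **Counting closed points.** By Lemma 11, for each character $\chi$ of $\Delta$ there are $\alpha,\beta$ with $\alpha\beta=q$ and $\chi(s_k)=-\alpha^k-\beta^k$ for all $k$. Expressing $\alpha^{\ell k}+\beta^{\ell k}$ in terms of $\alpha^k+\beta^k$ and $q^k$ gives
$$s_{\ell k}\equiv s_k^\ell+\ell(-q^k)^{(\ell-1)/2}s_k\pmod{\ell s_k^3\,\mathbb Z[\Delta]}.$$
The hypotheses give $s_\ell\equiv\pm\ell s_1\pmod{\ell^2}$. Since $3n\ge n+2$ for $n\ge1$, induction gives
$$s_{\ell^n}\equiv\pm\ell^ns_1\pmod{\ell^{n+1}}.$$

Let $n\ge1$ and $0\ne c\in\Delta$. Let $\mu_n(c)$ be the number of closed points of $C^\xi$ of degree $\ell^n$ with $c_{\ell^n}\equiv c\pmod\ell$. By (1), the points of $C^\xi(\mathbb F_{q^{\ell^n}})$ of smaller degree have $c_{\ell^n}\equiv0$. Hence
$$\ell^n\mu_n(c)=\ell^{-2}\,\#E(\mathbb F_{q^{\ell^n}})+\big(\text{the coefficient of }[c]\text{ in }s_{\ell^n}\big).$$
The first term has valuation $2n$, by (9) and Lemma 1. So the numbers $\mu_n(c)$ with $c\in\Delta_v\setminus\{0\}$ are all congruent to one unit modulo $\ell$.

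**The exact rate.** Let $n\ge2$ and $\pi=\zeta_{\ell^{n+1}}-1$. Then $\operatorname{ord}\pi=1/(\ell^n(\ell-1))$ and $\operatorname{ord}\pi^\ell\le\frac12$. By Theorem 6, $t_{n+1}-t_n$ is the sum of $S_{n+1}(c_{\ell^n}(\tilde z))$ over the closed points of degree $\ell^n$.

If $t\in\ell T$, then $S_{n+1}(t)=\ell S_n(t/\ell)$. This has valuation at least $1+n/2=\operatorname{ord}G_{n+1}+\frac12$. All other $t$ are covered by Proposition 7(2), because $w,w'$ form a basis of $V$. Both $v$ and $w'$ restrict to isomorphisms $\Delta_v\to\mathbb F_\ell$, and $(1+\pi)^\ell\equiv1\pmod{\pi^\ell}$. We obtain
$$\frac{t_{n+1}-t_n}{G_{n+1}}\equiv(\text{unit})\cdot\sum_{u=1}^{\ell-1}\Big(\frac u\ell\Big)^{n-1}(1+\pi)^u\pmod{\pi^\ell}.$$

For odd $n$ the sum is a unit. For even $n$, its coefficient of $\pi^i$ is congruent modulo $\ell$ to $\sum_uu^{(\ell-1)/2}\binom ui$. This vanishes modulo $\ell$ for $i<(\ell-1)/2$ and is a unit for $i=(\ell-1)/2$. So the sum has valuation $1/(2\ell^n)$.

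The leading coefficients of $p_{n+1,v}$ and $p_{n,v}$ in (11) agree modulo $\ell^n$. This proves (10).

**Transcendence.** Suppose that $t_\infty$ is algebraic over $\mathbb Q_\ell$. It is a limit of elements of $\mathbb Q_\ell(\mu_{\ell^\infty})$, so by continuity it is fixed by the absolute Galois group of that field. It therefore lies in some $\mathbb Q_\ell(\zeta_{\ell^N})$.

Take an even $n\ge\max(N,2)$. Then $t_\infty-t_n\in\mathbb Q_\ell(\zeta_{\ell^n})$, so its valuation lies in $\frac1{\ell^{n-1}(\ell-1)}\mathbb Z$. But the valuations in (10) are strictly increasing, so
$$\operatorname{ord}(t_\infty-t_n)=\frac{n+1}2+\frac1{2\ell^n}.$$
This is a contradiction. By (11), each root $\alpha$ of $p_{\infty,v}$ satisfies $\alpha+\alpha^{-1}=-t_\infty$, so it is transcendental too. ∎

*Proof of Theorem 10(a).* The group $E(\mathbb F_7)$ consists of the origin and
$$(0,\pm3),\quad(3,\pm1),\quad(5,\pm1),\quad(6,\pm1).$$
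These $x$-coordinates are the roots of the division polynomial $3x(x^3+1)$, so $E(\mathbb F_7)=E[3]=\Delta$. Hence $Y=(\sigma-1)/3$ is an endomorphism of $E$. From $\sigma^2+\sigma+7=0$ we get $Y^2+Y+1=0$. As $Y$ acts on invariant differentials by $-1/3=2$, it is the automorphism $(x,y)\mapsto(2x,y)$. So (9) holds. If $3P'=P$, then $c_1(P)=(\sigma-1)P'=YP$.

For $x=0,3,5,6$, let $K_x$ be the subgroup of order $3$ whose nonzero points have first coordinate $x$. Let $N_x\in\mathbb Z[\Delta]$ be the sum of its elements. The automorphism $Y$ fixes $K_0$ and sends $K_3\to K_6\to K_5\to K_3$. The values of $\eta(x-3)$ at $x=0,3,5,6$ are $1,0,1,-1$. Therefore
$$s_1=N_0+N_3-N_5.$$
Every character of $\Delta$ sends $s_1$ to $0$ or $\pm3$, so $s_1^3=9s_1$.

If $v\bmod3$ has kernel $K_3$ or $K_6$, then $v$ is regular and $\Delta_v$ is $K_5$ or $K_3$ respectively. So Proposition 12 applies. ∎

For $\ell\ge5$ we find $\xi$ by a monodromy argument. Put $J=\sum_{c\in\Delta}[c]$, and define $s_e$ by the same formula as before for any $\xi\in\mathbb F_{q^e}$.

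**Lemma 13.** *Let $\ell\ge5$. For all large $e$ there is a $\xi\in\mathbb F_{q^e}$ with $\varphi(\xi)\ne0$ and $s_e\equiv J\pmod\ell$.*

*Proof.* **The monodromy group.** Let $U=\{\xi:\varphi(\xi)\ne0\}\subset\mathbb A^1$. The groups $H^1(\overline E,\mathcal F\otimes[\ell]_*\mathbb Z_\ell)$ form a lisse sheaf $\mathcal V$ on $U$, since they are direct summands of the $H^1$ of the curves $C^\xi_1$.

The complex $R\Gamma(\overline E,\mathcal F\otimes[\ell]_*\mathbb Z_\ell)$ is perfect over the local ring $\mathbb Z_\ell[\Delta]$. Its reduction to the residue field is $R\Gamma(\overline E,\mathcal F/\ell)$, which is concentrated in degree one and has dimension two. So $\mathcal V$ is free of rank two over $\mathbb Z_\ell[\Delta]$. Its residual sheaf is the $H^1$ with $\mathbb F_\ell$-coefficients of the complementary quotient
$$E'_\xi:\ y^2=(x-\xi)\varphi(x)$$
of $C^\xi$. Geometrically, $E'_\xi$ is a quadratic twist of the Legendre family after a Möbius change of parameter. That family has monodromy $\mathrm{SL}_2(\mathbb F_\ell)$ [Ig]. This group is perfect, so the twist has the same monodromy.

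By Lemma 11, Frobenius at $\xi\in U(\mathbb F_{q^e})$ acts on $\mathcal V/\ell$ with trace $-s_e$ and determinant $1$. These traces lie in the subring $R\subset\mathbb F_\ell[\Delta]$ fixed by $c\mapsto-c$. This is a local ring with residue field $\mathbb F_\ell$; call its maximal ideal $\mathfrak m$.

A residually absolutely irreducible representation over a finite local ring descends to any local subring containing its traces [Ca, Théorème 2]. So we may regard the image $\Gamma$ of $\pi_1(U)$ as a subgroup of $\mathrm{SL}_2(R)$ that maps onto $\mathrm{SL}_2(\mathbb F_\ell)$.

At a root of $\varphi$, the curve $C^\xi$ acquires a node. Its étale cover $C_1^\xi$ is therefore semistable, and inertia acts unipotently on $\mathcal V$. The curve $E'_\xi$ has reduction of type $I_2$ there. Hence $\Gamma$ contains an element $g$ of trace $2$ whose reduction $\bar g$ has order $\ell$.

**We claim that $\Gamma=\mathrm{SL}_2(R)$.** Since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, taking commutators reduces this to surjectivity modulo $\mathfrak m^2$, as in [Bo].

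Suppose that surjectivity fails. The $\mathrm{SL}_2(\mathbb F_\ell)$-module $\mathfrak{sl}_2$ is absolutely irreducible. So the image of $\Gamma$ modulo $\mathfrak m^2$ meets $\mathfrak{sl}_2\otimes\mathfrak m/\mathfrak m^2$ in $\mathfrak{sl}_2\otimes N$ for some proper subspace $N$. Hence there is a surjection $R\to\mathbb F_\ell[\epsilon]/(\epsilon^2)$ under which the image $\Gamma'$ of $\Gamma$ maps isomorphically to $\mathrm{SL}_2(\mathbb F_\ell)$.

The group $\Gamma'$ defines a class in $H^1(\mathrm{SL}_2(\mathbb F_\ell),\mathfrak{gl}_2)$. The image of $g$ and the constant matrix $\bar g$ are both conjugate to the companion matrix of $(x-1)^2$. After correcting a conjugating matrix by its reduction, they are conjugate by a matrix $\equiv1\pmod\epsilon$. So the class vanishes on the Sylow $\ell$-subgroup $\langle\bar g\rangle$, and is therefore zero. Thus all traces of $\Gamma'$ lie in $\mathbb F_\ell$.

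The coefficient of $\epsilon$ is then a nonzero linear form on $R$ that kills $1$ and all the $s_e$. It is given by a nonzero even function $\psi:\Delta\to\mathbb F_\ell$ with $\psi(0)=0$.

Take a large field $\mathbb F=\mathbb F_{q^e}$ containing the roots $\xi_1,\xi_2,\xi_3$ of $\varphi$. For $x,\xi\in\mathbb F$ put
$$\Psi(x)=\sum_{P\in E(\mathbb F),\ x(P)=x}\psi(c_e(P)),\qquad\Xi(\xi)=\sum_{x\in\mathbb F}\eta(x-\xi)\Psi(x).$$
Then $\Xi$ vanishes away from the $\xi_i$. We have $\sum_\xi\eta(x-\xi)\eta(x'-\xi)=q^e\delta_{x,x'}-1$ and $q\equiv1\pmod\ell$. Therefore
$$\Psi(x)=\sum_{x'}\Psi(x')+\sum_{i=1}^3\Xi(\xi_i)\,\eta(x-\xi_i).$$

For $P\in2E(\mathbb F)\setminus E[2]$, each $x(P)-\xi_i$ is a nonzero square. So $\Psi(x(P))=2\psi(c_e(P))$ is constant on this set. For large $e$ the set maps onto $\Delta$, because $\ell$ is odd. Thus $\psi$ is constant, hence zero. This contradiction proves the claim.

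**Conclusion.** The group $\mathrm{SL}_2(R)$ is perfect, since $R$ is local and $\ell\ge5$. The geometric monodromy group is normal in it with cyclic quotient, so it is the whole group. By the Chebotarev density theorem, for all large $e$ every conjugacy class is the Frobenius class of a point of $U(\mathbb F_{q^e})$. Apply this to $\begin{pmatrix}-J&-1\\1&0\end{pmatrix}$. ∎

*Proof of Theorem 10(b).* Choose $\xi$ by Lemma 13 and take $\mathbb F_{q^e}$ as the base field. Then $s_1\equiv J\pmod\ell$, so all its coefficients are $\equiv1$. Also $s_1^2\equiv J^2=\ell^2J\equiv0\pmod\ell$, and hence $s_1^4\equiv0\pmod{\ell^2}$. Proposition 12 therefore applies to every regular $v$. ∎
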